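\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Li}{\operatorname{Li}}

\title{Nested integrals of minimal depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H05; Secondary 33F10, 68W30}

\begin{document}

\begin{abstract}
A function given by nested indefinite integrals can often be rewritten with
fewer levels of nesting, using integrals that do not occur in the original
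expression. Chen and Kauers asked for an algorithm that finds an expression of
the least possible depth. We give such an algorithm. More generally, we compute
the least depth of an expression by quadratures for any Liouvillian function.

The main step is to locate the auxiliary integrals. We show that a function
with an expression of depth $d$ has one inside the field obtained by solving
the variational equations $d-1$ times in succession, and that $d-1$ cannot be
lowered. It also follows that exponentials and algebraic functions never reduce
the depth of a nested integral.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{nested integral} is a function obtained from rational functions by
field operations and indefinite integration. The \emph{depth} of an expression
for it is the largest number of integral signs nested in one another. Different
expressions for one function may have very different depths. The polylogarithm
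$\Li_n$ is defined by $n$ successive integrations, but expanding the power in
\[
 \Li_n(x)=\frac{1}{(n-1)!}\int_0^x\frac{(\log x-\log s)^{n-1}}{1-s}\,ds
\]
gives an expression of depth two. The new expression involves $\log x$, which
did not appear in the old one.

For nested \emph{sums}, Schneider gave an algorithm that finds an expression of
minimal depth \cite{Sch08,Sch10}. Chen and Kauers posed the differential
counterpart as an open problem \cite[Problem~7]{CK}:
\begin{quote}
Design an algorithm which finds for a given expression of nested indefinite
integrals an equivalent expression for which the nesting depth is as small as
possible.
\end{quote}
In this paper we solve that problem. We also solve it for the larger class of
\emph{Liouvillian} functions, where exponentials of integrals and algebraic
operations are allowed, both in the input and in the competing expressions.

There are two obstacles. The first is visible in the example: an optimal
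expression may leave the differential field $K$ generated by the given one, and
at each level the integrals that might help form a space of infinite dimension.
A search through them can find a better expression, but it cannot show that
none exists. The second is that the problem is not linear. For an element of a
Picard--Vessiot extension, the depth can be read from the derived series of the
Galois group. But a function as simple as $\log\log x$ lies in no
Picard--Vessiot extension of the field of rational functions, since its
conjugates $\log(\log x+c)$ are algebraically independent.

We deal with both by linearising the equations that define $K$. The solutions
of the linearised system generate an extension $K^{[1]}$, and repeating the
construction gives fields $K^{[2]},K^{[3]},\dots$, each obtained from the last
by finitely many integrations. We prove that if an element of $K$ has an
expression of depth $d$, then it has one whose intermediate values all lie in
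$K^{[d-1]}$. The proof uses automorphisms over $K$ to separate $K$ from the
field of all functions of a given depth, and then descends one layer of
quadratures at a time. Inside a fixed finitely generated field the best
expression can be found greedily, so an algorithm results.

The paper is arranged as follows. Section~\ref{sec:var} constructs the fields
$K^{[j]}$ and proves the statement above (Theorem~\ref{thm:bound}).
Section~\ref{sec:alg} makes each step effective, and ends with the algorithm
for Liouvillian functions (Theorem~\ref{thm:main}). Section~\ref{sec:int}
returns to nested integrals. There we show that the algorithm produces an
expression by integrals alone, which answers the question of Chen and Kauers
(Theorem~\ref{thm:nested}). We then compute some depths, and show that $d-1$ is
optimal for every $d\geq 2$ (Example~\ref{ex:sharp}). We give no estimate for
the running time. The standard results that we use are stated in the appendix.

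\subsection{History}
The classification of functions by the number of nested transcendental
operations goes back to Liouville, and is developed in Ritt's book
\cite{Ritt}. Our count differs from theirs in treating $\exp\int$ as a single
operation. The tower of fields obtained by repeatedly adjoining all
antiderivatives was studied by Magid \cite{Magid}. Srinivasan \cite{Sri}
studied the subfields of iterated antiderivative extensions, and the filtration
of such an extension by the antiderivatives it contains. Jin \cite{Jin} showed
that a greedy filtration is shortest when each step may be any extension almost
internal to the constants. For quadratures this is false, and
Theorem~\ref{thm:bound} says how much must be added to make it true.

The use of differentials in questions of this kind is due to Ax and Rosenlicht
(see \cite{Ros}). Linearised equations are used by Pillay and Ziegler
\cite{PZ} to prove internality to the constants, and higher variational
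equations by Morales-Ruiz, Ramis and Sim\'o \cite{MRS} to obstruct
integrability.

The algorithmic part rests on Risch's method \cite{Risch}. Versions of
Proposition~\ref{prp:risch} are known for transcendental Liouvillian towers
\cite{BrBook,Raab}, for elementary towers \cite{Br90}, and for algebraic
extensions of transcendental Liouvillian towers \cite{Singer}. We include a
proof because we need it when algebraic steps alternate with arbitrary
quadratures. Recent reduction algorithms, such as \cite{CDG}, simplify
integrands within a given tower. To our knowledge, no earlier algorithm
minimises the depth.

\subsection{Notation and conventions}
We fix an algebraically closed field $C$ of characteristic $0$, and let
$k=C(x)$, with $x'=1$. We work in a differential closure $\U$ of $k$. Its field
of constants is $C$. Unless stated otherwise, a \emph{field} is a differential
subfield of $\U$ containing $C$, and \emph{finitely generated} means finitely
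generated as a field over $C$. The algebraic closure of $F$ is $\overline F$.
We say that $F$ is \emph{closed} in $E$ if $F=E\cap\overline F$.

An element $y$ is an \emph{integral} over $F$ if $y'\in F$, and an
\emph{exponential} over $F$ if $y\neq0$ and $y'/y\in F$. In either case it is a
\emph{quadrature} over $F$. An integral over $F$ that is algebraic over $F$
lies in $F$, because it differs from its normalised trace by a constant.

\begin{definition}
For $F\subseteq E$, let $Q_E(F)$ be the set of elements of $E$ that are
algebraic over the field generated by $F$ and by the quadratures over $F$ that
lie in $E$. The \emph{filtration} of a field $E\supseteq k$ is given by
\[
 E_0=E\cap\overline k,\qquad E_{d+1}=Q_E(E_d).
\]
We write $L_d$ for $\U_d$. The \emph{depth} $\delta(f)$ of a Liouvillian
function $f$ is the least $d$ with $f\in L_d$.
\end{definition}

Thus $f\in L_d$ means that $f$ has an expression in which quadratures are
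nested at most $d$ deep, algebraic operations being free. Nothing is gained by
allowing expressions outside $\U$, or with new constants
(see~\ref{ssc:constants}). Since $Q_E(F)$ increases with $E$ and with $F$, we
always have $E_d\subseteq E\cap L_d$.

\begin{definition}
A \emph{tower over $F$} is a finitely generated field $E\supseteq F$ with a
transcendence basis $t_1,\dots,t_n$ over $F$ such that, for each $i$, either
$t_i'$ or $t_i'/t_i$ is algebraic over $F(t_1,\dots,t_{i-1})$. We denote that
element by $b_i$. A \emph{tower} is a tower over $C$.
\end{definition}

Every Liouvillian function lies in a tower over $k$. A tower over $k$ is a
tower, and if its transcendence degree over $k$ is $n$, it is contained in
$L_n$.

\section{Depth and variational equations}\label{sec:var}

In this section we compare $K\cap L_d$, which is defined by reference to all
possible expressions, with the filtration of an explicit finitely generated
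field. No effectivity assumption is made on $C$.

\subsection{Prolongations}
For a field $F$, let $\Omega_F$ be the module of K\"ahler differentials of $\U$
over $F$, with differential $d_F$. It carries the connection
\[
 \nabla(a\,d_Fb)=a'\,d_Fb+a\,d_F(b').
\]
For $E\supseteq F$ we identify $\Omega_{E/F}$ with the $E$-span of $d_FE$. A
form $\omega$ is \emph{horizontal} if $\nabla\omega=0$. As in any differential
module, a horizontal form in the $\U$-span of some horizontal forms is in their
$C$-span.

To a quadrature $y$ over $F$ we attach the form $\omega_y=d_Fy$ if $y$ is an
integral, and $\omega_y=d_Fy/y$ if it is an exponential. This form is
horizontal, since $\nabla d_Fy=d_F(y')$ and $\nabla(d_Fy/y)=d_F(y'/y)$.

\begin{definition}
Let $K\supseteq k$ be finitely generated. Its \emph{prolongation} $K^{[1]}$ is
the Picard--Vessiot extension of $K$ for the differential module
$\Omega_{K/k}$. In other words, it is the smallest field $P\supseteq K$ such
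that the $P$-span of $d_kK$ has a basis of horizontal forms. We set
$K^{[0]}=K$ and $K^{[j+1]}=(K^{[j]})^{[1]}$.
\end{definition}

In coordinates, $\nabla\omega=0$ is the adjoint of the variational equation of
the system that defines $K$. For a tower it is triangular.

\begin{lemma}\label{lem:triangular}
Let $K$ be a tower over $k$.
\begin{enumerate}
\item $K^{[1]}$ is obtained from $K$ by successively adjoining finitely many
integrals. In particular, it is a tower over $k$.
\item A horizontal form in the $\overline K$-span of $d_kK$ lies in
$\Omega_{K/k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_i$ be $d_kt_i$ or $d_kt_i/t_i$, according as $b_i$ is $t_i'$ or
$t_i'/t_i$. These forms are a basis of $\Omega_{K/k}$, and
$\nabla\omega_i=d_kb_i=\sum_{j<i}a_{ij}\omega_j$ with $a_{ij}\in K$. Hence
$\sum c_i\omega_i$ is horizontal if and only if
\begin{equation}\label{eq:var}
 c_j'=-\sum_{i>j}c_ia_{ij}\qquad(1\leq j\leq n).
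\end{equation}
This system is solved by successive integrations, which proves (1). If the
$c_j$ are algebraic over $K$, descending induction on $j$ shows that each $c_j$
is an integral over $K$, and hence lies in $K$. This proves (2).
\end{proof}

\subsection{Descent of quadratures}
We need three lemmas. The first lets us treat the passage from $K$ to $KL_d$ as
an extension of scalars.

\begin{lemma}\label{lem:disjoint}
If $P\supseteq k$ is finitely generated, then $P$ and $L_d$ are linearly
disjoint over $P\cap L_d$.
\end{lemma}

\begin{proof}
This is Artin's argument. The group $\Gamma$ of differential automorphisms of
$\U$ over $P$ preserves $L_d$, and its fixed field is $P$
(Fact~\ref{fct:closure}). Suppose that some elements of $P$ are linearly
dependent over $L_d$. Take a shortest relation $\sum\lambda_ip_i=0$ among them,
with $\lambda_1=1$. For $\gamma\in\Gamma$, the relation
$\sum(\gamma\lambda_i-\lambda_i)p_i=0$ is shorter, and so is trivial. Hence
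every $\lambda_i$ lies in $P\cap L_d$.
\end{proof}

The second says that for a single layer, over an algebraically closed base, no
outside quadratures are needed. It is a form of the Kolchin--Ostrowski theorem.

\begin{lemma}\label{lem:layer}
If $F$ is algebraically closed and $F\subseteq E$, then
$E\cap Q_\U(F)=Q_E(F)$.
\end{lemma}

\begin{proof}
Let $f\in E$ be algebraic over a field $A$ generated by finitely many
quadratures over $F$. By Fact~\ref{fct:pv}(1), $A$ and $E$ are algebraically
independent over $A\cap E$, so $f$ is algebraic over $A\cap E$. By
Fact~\ref{fct:pv}(2), this field is generated by quadratures over $F$, and
these lie in $E$. The other inclusion is clear.
\end{proof}

The third says that a form does not become exact, or logarithmic, by an
extension of scalars.

\begin{lemma}\label{lem:descent}
Let $P$ be finitely generated and $F$ algebraically closed, and assume that
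they are linearly disjoint over $B=P\cap F$. Let $y\in PF$, and let $\omega$ be
in the $P$-span of $d_FP$.
\begin{enumerate}
\item If $d_Fy=\omega$, then $y=p+u$ with $p\in P$ and $u\in F$.
\item If $y\neq0$ and $d_Fy=y\omega$, then $y=pu$ with $p\in P$ and $u\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $PF$ is the fraction field of $R=P\otimes_BF$. Let $\mathcal D$ be
the set of all $B$-linear derivations of $P$. Since $B$ is closed in $P$, their
common kernel is $B$. Each $D\in\mathcal D$ extends to an $F$-linear derivation
of $PF$ that preserves $R$. Evaluating $\omega$ on it gives an element
$\alpha_D\in P$. By assumption, $Dy=\alpha_D$ in case (1), and $Dy=\alpha_Dy$
in case (2).

We first show that $y\in R$. The ideal $J=\{r\in R: ry\in R\}$ is non-zero. It
is stable under $\mathcal D$, because $(Dr)y=D(ry)-r\,Dy$. Fix a basis $(e_j)$
of $F$ over $B$ with $e_0=1$. Choose a non-zero $r=\sum p_je_j\in J$, with
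$p_j\in P$, that has as few terms as possible, and scale it so that one
coefficient is $1$. Each $Dr$ has fewer terms, and so vanishes. Therefore all
$p_j$ lie in $B$, and $r\in F^\times$. Hence $J=R$.

Now write $y=\sum y_je_j$ with $y_j\in P$. In case (1), $Dy_j=0$ for all
$j\neq0$ and all $D$, so $y-y_0\in F$. In case (2), $Dy_j=\alpha_Dy_j$ for all
$j$ and $D$, so the ratio of any two non-zero $y_j$ lies in $B$. Hence
$y\in y_jF$ for any $j$ with $y_j\neq0$.
\end{proof}

We can now remove one layer of an arbitrary expression, at the cost of one
prolongation.

\begin{prop}\label{prp:step}
Let $K\supseteq k$ be finitely generated, and let $P=K^{[1]}$. Then
\[
 K\cap L_{d+1}\subseteq Q_P(P\cap L_d)
\]
for every $d\geq0$. If $K$ is a tower over $k$ and $d=0$, the same holds with
$P=K$.
\end{prop}

\begin{proof}
Put $F=L_d$ and $B=P\cap F$, and let $f\in K\cap L_{d+1}$. By
Lemma~\ref{lem:layer}, applied to $E=KF$, the element $f$ is algebraic over
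$F(y_1,\dots,y_m)$ for some quadratures $y_i\in KF$ over $F$. Let $y$ be one of
them. The form $\omega_y$ is horizontal, and lies in the $KF$-span of $d_FK$.

We claim that $\omega_y$ lies in the $P$-span of $d_FP$. If $P=K^{[1]}$, take a
horizontal basis of the $P$-span of $d_kK$, and map it to $\Omega_F$. The
images are horizontal, they lie in the $P$-span of $d_FP$, and their $\U$-span
contains $\omega_y$. So $\omega_y$ is a $C$-linear combination of them. If
instead $K$ is a tower over $k$, $d=0$ and $P=K$, then $F=\overline k$ and
$\Omega_F=\Omega_k$. In this case the claim is
Lemma~\ref{lem:triangular}(2).

By Lemmas~\ref{lem:disjoint} and~\ref{lem:descent}, we have $y_i=p_i+u_i$ when
$y_i$ is an integral, and $y_i=p_iu_i$ when it is an exponential, with
$p_i\in P$ and $u_i\in F$. Accordingly $p_i'$ or $p_i'/p_i$ lies in
$P\cap F=B$. So the $p_i$ are quadratures over $B$, and $f$ is algebraic over
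$F(p_1,\dots,p_m)$. Since $f$ and the $p_i$ lie in $P$, linear disjointness
shows that $f$ is algebraic over $B(p_1,\dots,p_m)$.
\end{proof}

\subsection{The bound on the number of prolongations}

\begin{thm}\label{thm:bound}
Let $K\supseteq k$ be finitely generated. Then
$K\cap L_d=K\cap(K^{[d]})_d$ for all $d\geq 0$. If $K$ is a tower over $k$ and
$d\geq1$, then
\[
 K\cap L_d=K\cap(K^{[d-1]})_d .
\]
\end{thm}

\begin{proof}
In both statements the right side is contained in the left. We prove the other
inclusion by induction on $d$, for all $K$ at once. The first statement is
trivial for $d=0$. For $d=1$, the second is the last assertion of
Proposition~\ref{prp:step}.

Suppose that the statement holds for $d$, and let $j$ be $d$ or $d-1$,
according to the case. If $K$ is a tower over $k$, then so is $K^{[1]}$. Hence,
with $E=K^{[j+1]}$, the induction hypothesis gives
$K^{[1]}\cap L_d\subseteq E_d$. By Proposition~\ref{prp:step},
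\[
 K\cap L_{d+1}\subseteq Q_{K^{[1]}}(K^{[1]}\cap L_d)\subseteq Q_E(E_d)=E_{d+1}.
 \qedhere
\]
\end{proof}

\section{Computing the filtration of a tower}\label{sec:alg}

It remains to compute prolongations and filtrations. In this section $C$ is the
algebraic closure of an explicitly given finitely generated extension of $\QQ$.
A tower is given by generators, relations and the derivatives of the
generators, together with its basis $t_1,\dots,t_n$. We use the effective
operations of Facts~\ref{fct:effective} and~\ref{fct:units} freely.

\subsection{Local expansions}\label{ssc:local}
Let $B$ be closed in a finitely generated field $E$. Suppose that $E$ is finite
over $B(t)$, where $t$ is a quadrature over $B$ that is transcendental over
$B$. Write $t'=b$ if $t$ is an integral, and $t'=bt$ if it is an exponential.
Since all constants lie in $C$, we have
\begin{equation}\label{eq:nondeg}
\begin{aligned}
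 &b\neq z' \ \text{ for } z\in\overline B
   &&\text{(integral case),}\\
 &mb\neq z'/z \ \text{ for } z\in\overline B^\times,\ m\in\QQ^\times
   &&\text{(exponential case).}
\end{aligned}
\end{equation}

Let $D$ be the $B$-linear derivation of $E$ with $Dt=1$ in the first case, and
$Dt=t$ in the second. Its kernel is $B$. It commutes with the derivation of
$E$, because the commutator is a derivation that kills $B$ and $t$.

Each place of $E$ over $B$ gives an embedding of $E$ in $N((\tau^{1/e}))$,
where $N$ is a finite extension of $B$, and $\tau$ is either $1/t$ or
$t-\alpha$ with $\alpha\in N$. The derivation is computed term by term. We
write $y=\sum y_m\tau^m$, with $m\in\frac1e\Z$, and normalise the valuation by
$v(\tau)=1$.

Call the place \emph{special} if $\tau=1/t$, or if $\tau=t$ and $t$ is an
exponential. There are finitely many special places. At such a place
$\tau'=-b\tau^2$ in the integral case and $\tau'=\pm b\tau$ in the exponential
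case, so $v(y')\geq v(y)$. The remaining places are \emph{ordinary}. At an
ordinary place the constant term $\beta$ of $\tau'$ is $b-\alpha'$ or
$b\alpha-\alpha'$, and it is non-zero by \eqref{eq:nondeg}. Hence, at an
ordinary place,
\begin{equation}\label{eq:ordinary}
 v(y)=m\neq0\quad\Longrightarrow\quad
 y'=m\beta y_m\tau^{m-1}+\text{higher terms}.
\end{equation}

\subsection{First order equations}

\begin{prop}\label{prp:risch}
Given a tower $E$ and elements $a,g_1,\dots,g_r\in E$, one can compute
\begin{itemize}
\item[(M)] generators of the group of all
$(y,m)\in E^\times/C^\times\times\Z^r$ with $y'/y=\sum m_ig_i$;
\item[(R)] a basis of the $C$-space of all $(y,c)\in E\times C^r$ with
$y'+ay=\sum c_ig_i$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the transcendence degree $n$ of $E$ over $C$. For $E=C$
both problems are linear algebra. Otherwise, let $t=t_n$, and let $B$ be the
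field of elements of $E$ algebraic over $C(t_1,\dots,t_{n-1})$. We are in the
situation of~\ref{ssc:local}, and the induction hypothesis applies to every
finite extension of $B$.

\emph{Problem} (M). Let $S$ consist of the special places and the poles of the
$g_i$. By \eqref{eq:ordinary}, a solution $y$ has no zero or pole outside $S$.
Compute generators $\gamma_1,\dots,\gamma_s$ of the group of $S$-units modulo
$B^\times$, and write $y=z\prod\gamma_j^{l_j}$ with $z\in B^\times$. The
equation becomes
\begin{equation}\label{eq:M}
 z'/z=\sum m_ig_i-\sum l_j\gamma_j'/\gamma_j .
\end{equation}
The vectors $(m,l)$ for which the right side lies in $B$, that is, is killed by
$D$, form a computable lattice. In terms of a basis of this lattice,
\eqref{eq:M} is problem (M) for $B$.

\emph{Problem} (R): \emph{bounding the poles}. Fix a place, and let
$\mu=\min(0,v(g_1),\dots,v(g_r))$. Let $y$ be a solution with $m=v(y)<0$. Then
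$v(y'+ay)\geq\mu$.

Suppose that the place is ordinary. If $v(a)<-1$, then $v(y'+ay)=m+v(a)$, so
$m\geq\mu$. If $v(a)\geq-1$, the coefficient of $\tau^{m-1}$ in $y'+ay$ is
$(m\beta+a_{-1})y_m$, so either $m\geq\mu$ or $m=-a_{-1}/\beta$. In particular,
$y$ has no pole at an ordinary place where $a$ and the $g_i$ are regular.

Suppose that the place is special. If $v(a)<0$, then again $m\geq\mu$. Assume
that $v(a)\geq0$ and $m<\mu-1$. Write
$y=y_m\tau^m\exp\bigl(\sum_{j>0}\ell_j\tau^j\bigr)$, with $\ell_j\in N$. We
have $v(y'/y+a)>1$. In the exponential case, the constant term of $y'/y+a$
gives
\[
 y_m'/y_m\pm mb+a_0=0.
\]
In the integral case, the coefficient of $\tau$ gives
\[
 \ell_1'-mb+a_1=0.
\]
By \eqref{eq:nondeg}, in each case there is at most one $m$ for which the
equation has a solution in $N$. We find it by (M) or (R) for $N$.

Thus all solutions $y$ lie in a computable Riemann--Roch space $V$, of finite
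dimension over $B$.

\emph{Problem} (R): \emph{finding the solutions}. Fix a place with $\tau=1/t$.
Compute $m_0$ and $m_1$ such that $m_0\leq v(y)\leq m_1$ for every non-zero
$y\in V$. The truncation $y\mapsto(y_m)_{m_0\leq m\leq m_1}$ is then $B$-linear
and injective on $V$. We compare coefficients in the equation, in order of
increasing $m$. If $v(a)<0$, the coefficient of $\tau^{m+v(a)}$ expresses $y_m$
as a $C$-linear function of $c$ and the earlier coefficients. If $v(a)\geq0$,
the coefficient of $\tau^m$ equates $y_m'+\varphi_my_m$ to such a function,
where $\varphi_m$ is $a_0$ in the integral case and $a_0-mb$ in the exponential
case.

By repeated use of (R) for $N$, we obtain a $C$-space of finite dimension that
contains the pair $((y_m)_m,c)$ for every solution $(y,c)$. We pass to the
subspace where $(y_m)_m$ is the truncation of an element of $V$, recover that
element, and impose the original equation. These are $C$-linear conditions.
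\end{proof}

\begin{remark}\label{rmk:input}
The proposition converts an expression into a tower. If $g\in E$ has no
integral in $E$, then an integral of $g$ is transcendental over $E$. If no
non-zero integer multiple of $g$ is a logarithmic derivative in $E$, then
$\exp\int g$ is transcendental over $E$. In both cases adjoining an
indeterminate with the required derivative adds no constants. In the remaining
cases the quadrature is algebraic over $E$ and is determined up to a constant,
which the input must specify, as usual. Applied to \eqref{eq:var}, the same
procedure computes $K^{[1]}$ from $K$.
\end{remark}

\subsection{Quadratures over a subfield}

\begin{prop}\label{prp:filtration}
Let $F\subseteq E$ be towers, with $F$ closed in $E$. One can compute finitely
many quadratures over $F$, lying in $E$, such that $Q_E(F)$ consists of the
elements of $E$ algebraic over the field they generate over $F$. In particular,
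$Q_E(F)$ is a computable tower, closed in $E$.
\end{prop}

\begin{proof}
We show more generally that, given $g_1,\dots,g_r\in E$, one can compute
finitely many generators of the $C$-space and of the group
\begin{align*}
 \mathcal A&=\bigl\{(y,c)\in E/F\times C^r:\ y'-\textstyle\sum c_ig_i\in F\bigr\},\\
 \mathcal M&=\bigl\{(y,m)\in E^\times/F^\times\times\Z^r:\
   y'/y-\textstyle\sum m_ig_i\in F\bigr\}.
\end{align*}
The proposition is the case $r=0$.

We use induction on the transcendence degree of $E$ over $F$. The case $E=F$ is
trivial. Otherwise, let $i$ be least such that $E$ is algebraic over
$F(t_1,\dots,t_i)$, where the $t_j$ are the basis of the tower $E$. Let
$t=t_i$, and let $B$ be the field of elements of $E$ algebraic over
$F(t_1,\dots,t_{i-1})$. Then $B$ is a tower containing $F$, and we are in the
situation of~\ref{ssc:local}.

For $\mathcal M$, the reduction used for (M) applies without change. Elements
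of $F$ have no poles, so $y$ is an $S$-unit, and \eqref{eq:M} is now to be
solved modulo $F$. Its right side must still lie in $B$. We obtain the problem
$\mathcal M$ for $B$.

If $(y,c)\in\mathcal A$, then $w=Dy$ satisfies $w'=\sum c_iDg_i$. We compute
all pairs $(w,c)$ satisfying this equation by (R). We then compute the subspace
on which $w\in DE$. This is linear algebra: $w=Dy$ means that the differential
of $y$ over $B$ is $w\,dt$ or $w\,dt/t$, which confines $y$ to a computable
Riemann--Roch space, and $D$ is $B$-linear. Let $(Dz_j,c^{(j)})$, with
$z_j\in E$, be a basis of this subspace. The elements
\[
 h_j=\sum_ic^{(j)}_ig_i-z_j'
\]
are killed by $D$, and so lie in $B$. The elements of $\mathcal A$ are exactly
the pairs $\sum\lambda_j(z_j,c^{(j)})+(z,0)$ with $\lambda_j\in C$, $z\in B$
and $z'-\sum\lambda_jh_j\in F$. This is the problem $\mathcal A$ for $B$.
\end{proof}

\subsection{Summary}

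\begin{thm}\label{thm:main}
There is an algorithm that, given a tower $K$ over $k$ and an element
$f\in K$, computes $\delta(f)$ and an expression for $f$ of that depth.
\end{thm}

\begin{proof}
If $f$ is algebraic over $k$, its depth is $0$. Otherwise, do the following for
$d=1,2,\dots$ in turn.
\begin{enumerate}
\item Compute $E=K^{[d-1]}$, by Remark~\ref{rmk:input}.
\item Compute $E_0,E_1,\dots,E_d$, by Proposition~\ref{prp:filtration}.
\item Stop if $f\in E_d$.
\end{enumerate}
By Theorem~\ref{thm:bound}, the test in (3) succeeds if and only if
$\delta(f)\leq d$. So the procedure stops exactly at $d=\delta(f)$, which is at
most the transcendence degree of $K$ over $k$.

Step (2) provides a finite list of quadratures over each $E_i$, $i<d$. The
derivative or logarithmic derivative of each of them is algebraic over $k$ and
the earlier lists, and $f$ is algebraic over $k$ and all the lists. These
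algebraic relations can be computed in $E$, and they form the required
expression.
\end{proof}

\section{The case of nested integrals}\label{sec:int}

We now return to the original problem. Let $I_0=k$, and let $I_{d+1}$ be
generated over $I_d$ by all integrals over $I_d$. The elements of $I_d$ are the
functions that have an expression of depth at most $d$ by field operations and
integrals alone. Clearly $I_d\subseteq L_d$. An \emph{integral tower} is a
field $k(t_1,\dots,t_n)$ with $t_i'\in k(t_1,\dots,t_{i-1})$ for all $i$. Every
nested integral lies in one.

\subsection{Integrals suffice}

\begin{lemma}\label{lem:pure}
If $E$ is an integral tower, then $E_0=k$, and $E_{d+1}$ is generated over
$E_d$ by the integrals over $E_d$ that lie in $E$.
\end{lemma}

\begin{proof}
Let $k\subseteq F\subseteq E$ be any intermediate differential field. If we
adjoin $t_1,\dots,t_n$ to $F$ in order, each one either lies in the field
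already obtained or is transcendental over it. So $E$ is purely transcendental
over $F$, and $F$ is closed in $E$.

Next, let $t$ be a transcendental integral over a field $B$, and let
$y\in B(t)^\times$ satisfy $y'/y\in B$. Every finite place is ordinary, so by
\eqref{eq:ordinary} $y$ has no finite zero or pole. Hence $y\in B$. By
induction, every exponential over $F$ that lies in $E$ lies in $F$. The two
observations together give the lemma.
\end{proof}

\begin{thm}\label{thm:nested}
Let $f$ be a nested integral. Then $f\in I_d$ if and only if $f\in L_d$. If $C$
is as in Section~\ref{sec:alg}, there is an algorithm that transforms any
expression for $f$ by field operations and integrals into one of the same kind
whose depth is as small as possible.
\end{thm}

\begin{proof}
Let $K$ be an integral tower containing $f$, and suppose that $f\in L_d$. If
$d=0$, then $f\in K_0=k$. If $d\geq 1$, then $E=K^{[d-1]}$ is an integral tower
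by Lemma~\ref{lem:triangular}, and $f\in E_d$ by Theorem~\ref{thm:bound}.
Lemma~\ref{lem:pure} gives $E_d\subseteq I_d$.

For the algorithm, compute $K$ by Remark~\ref{rmk:input}, and apply
Theorem~\ref{thm:main}. By Lemma~\ref{lem:pure}, we may discard the
exponentials from the lists it produces, and all the relations in its output
are then rational.
\end{proof}

In this case only the problems (R), with $a=0$, and $\mathcal A$ have to be
solved, and all the curves involved are rational. In particular,
Fact~\ref{fct:units} is not needed.

\subsection{Linear equations}
To compute examples, we describe prolongations and filtrations inside a
Picard--Vessiot extension $P$ of $k$ with unipotent Galois group. Let $\fu$ be
the Lie algebra of the group, and $\fu^{(d)}$ its derived series. Intermediate
differential fields correspond to subalgebras $\fh\subseteq\fu$, and we denote
them by $P^\fh$. Each $P^\fh$ is an integral tower, since $\fh$ is joined to
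$\fu$ by a chain of subalgebras, each an ideal of codimension one in the next.

\begin{prop}\label{prp:linear}
Let $K=P^\fh$.
\begin{enumerate}
\item $K^{[1]}=P^{\fh_1}$, where $\fh_1=\{X\in\fh:[X,\fu]\subseteq\fh\}$.
\item $K_d=P^{\fn_d}$, where $\fn_0=\fu$ and $\fn_{d+1}=[\fn_d,\fn_d]+\fh$.
\item $P\cap L_d=P^{\fu^{(d)}}$.
\end{enumerate}
\end{prop}

\begin{proof}
The Lie algebra $\fu$ acts on $P$ by $k$-linear derivations that commute with
the given one, and a basis of $\fu$ is a $P$-basis of all $k$-linear
derivations. The dual basis of $\Omega_{P/k}$ is horizontal. So the horizontal
forms are identified with $\fu^*$, with the coadjoint action of the Galois
group. Those in the $P$-span of $d_kK$ form the annihilator $(\fu/\fh)^*$ of
$\fh$. Hence $K^{[1]}$ corresponds to the kernel of the action of $\fh$ on this
space, which is $\fh_1$.

For (2), the integrals over $P^{\fn}$ that lie in $P$, taken modulo $P^{\fn}$,
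correspond to the linear forms on $\fn/[\fn,\fn]$. If $\fh\subseteq\fn$, such
an integral lies in $K$ exactly when its linear form kills $\fh$. Now apply
Lemma~\ref{lem:pure}.

Finally, taking $\fh=0$ gives $P^{[1]}=P$ and $P_d=P^{\fu^{(d)}}$, so (3)
follows from Theorem~\ref{thm:bound}.
\end{proof}

\subsection{Some examples}

\begin{example}
Let $a_1,\dots,a_n\in k$ be linearly independent over $C$ modulo derivatives,
and consider the iterated integral
\[
 f=\int a_n\int a_{n-1}\cdots\int a_1 .
\]
It is the corner entry of a lower unitriangular fundamental matrix $Y$ of size
$n+1$, for the system with the $a_i$ on the first subdiagonal. The first
subdiagonal of $Y$ consists of the integrals $\int a_i$, which are
algebraically independent by Ostrowski's theorem. So the Galois group maps onto
the abelianisation of the unitriangular group, and is therefore the whole
group. It acts on $Y$ by right multiplication, and $\fu^{(d)}$ consists of the
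matrices supported on the subdiagonals of index at least $2^d$. Hence $f$ is
killed by $\fu^{(d)}$ exactly when $2^d>n$, and
\[
 \delta(f)=\lfloor\log_2n\rfloor+1 .
\]
\end{example}

\begin{example}
At the other extreme, let $l_0=x$ and $l_i=\log l_{i-1}$, and let
$K=k(l_1,\dots,l_n)$. The $l_i$ are algebraically independent. The forms
\[
 \theta_1=d_kl_1,\qquad
 \theta_i=d_kl_i-d_kl_{i-1}/l_{i-1}\quad(2\leq i\leq n)
\]
are a horizontal basis of $\Omega_{K/k}$, so $K^{[1]}=K$. Suppose that
$K_d=k(l_1,\dots,l_d)$ with $d<n$, and let $y\in K$ be an integral over $K_d$.
Its differential over $K_d$ is a $C$-linear combination of the images of
$\theta_{d+1},\dots,\theta_n$. An exact form has no residue along $l_{i-1}=0$,
so $\theta_i$ does not occur for $i>d+1$. Hence $K_{d+1}=K_d(l_{d+1})$. By
Theorem~\ref{thm:bound}, $\delta(l_n)=n$.
\end{example}

\begin{example}\label{ex:sharp}
For each $d\geq2$ we construct an integral tower $K\subseteq L_d$ that is not
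contained in $(K^{[d-2]})_d$. Thus the number $d-1$ in
Theorem~\ref{thm:bound} is optimal.

Let $\fs$ be the Lie algebra of strictly lower triangular matrices of size
$2^{d-1}+1$, graded by the index of the subdiagonal. Then $\fs^{(i)}$ is the
part of degree at least $2^i$. For $1\leq i\leq d-1$, choose a matrix unit
$X_i$ of degree $2^i$. Order the matrix units so that $X_{d-1}\cdots X_1$ is a
Poincar\'e--Birkhoff--Witt monomial. Its degree is $2^d-2$.

Let $V$ be the quotient of the enveloping algebra of $\fs$ by its part of
degree greater than $2^d-2$. Let $\lambda\colon V\to C$ be the coefficient of
$X_{d-1}\cdots X_1$ in the basis of monomials. Put $\fu=\fs\ltimes V$, where
$V$ is abelian and $\fs$ acts by left multiplication. This Lie algebra is
nilpotent, so it arises from a Picard--Vessiot extension $P$ of $k$ with
unipotent group (Fact~\ref{fct:pv}(3)). We take $\fh=\ker\lambda\subseteq V$
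and $K=P^\fh$.

By induction, $\fu^{(i)}\subseteq\fs^{(i)}+V_{\geq 2^i-1}$. So $\fu^{(d)}=0$,
and $K\subseteq L_d$.

By Proposition~\ref{prp:linear}(1), $K^{[j]}=P^{\fh_j}$, where $\fh_j$ consists
of the $v\in V$ such that $\lambda(uv)=0$ for every product $u$ of at most $j$
elements of $\fs$. A product of at most $d-2$ elements is a combination of
monomials of length at most $d-2$, so $1\in\fh_{d-2}$. Let $\fn_i$ be the
subalgebras that describe the filtration of $K^{[d-2]}$. We have
$\fs^{(i)}\subseteq\fn_i$ for all $i$, and $1\in\fn_1$. Taking brackets with
$X_1,X_2,\dots$ in turn gives $X_i\cdots X_1\in V\cap\fn_{i+1}$. In particular,
$\fn_d$ contains the element $X_{d-1}\cdots X_1$ of $V$, which is not in $\fh$.
Hence $K$ is not contained in $P^{\fn_d}=(K^{[d-2]})_d$.
\end{example}

\appendix

\section{Algebraic background}

\subsection{Automorphisms and Galois groups}

\begin{fact}[\cite{Kol74}, {\cite[Ch.~18]{Poizat}}]\label{fct:closure}
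If $P\supseteq k$ is finitely generated, then every element of
$\U\setminus P$ is moved by a differential automorphism of $\U$ over $P$.
\end{fact}

In model theoretic terms, $\U$ is atomic and homogeneous over $P$, and $P$ is
definably closed.

\begin{fact}\label{fct:pv}
\mbox{}
\begin{enumerate}
\item \cite[Ch.~VI]{Kol73} If $A$ is a Picard--Vessiot extension of $F$ and
$E\supseteq F$, all inside $\U$, then $AE$ is a Picard--Vessiot extension of
$E$, with Galois group isomorphic to that of $A$ over $A\cap E$. Comparing
dimensions, $A$ and $E$ are algebraically independent over $A\cap E$.
\item \cite{Kol68} If $F$ is algebraically closed and $A$ is generated by
finitely many quadratures over $F$, then $A$ is a Picard--Vessiot extension
whose group is a product of additive and multiplicative groups. Every
intermediate differential field is again generated by quadratures over $F$.
\item \cite{Kov} Every unipotent algebraic group over $C$ is the Galois group
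of a Picard--Vessiot extension of $k$.
\end{enumerate}
\end{fact}

\subsection{Expressions in other fields}\label{ssc:constants}
Let $K$ be a tower over $k$. Suppose that $f\in K$ has an expression of depth
$d$ in some differential extension of $K$, possibly with new constants. Adjoin
to $K$ the constants and the intermediate values of the expression. Adjoin also
the inverses of its denominators, of its exponentials, and of the leading
coefficients and separants of its algebraic operations. The result is a
finitely generated differential $K$-algebra.

Its quotient by a maximal differential ideal is a domain whose fraction field
has constants $C$ \cite[Lemma~1.17]{vdPS}, and the expression for $f$ remains
valid there. That fraction field is obtained from $K$ by quadratures and
algebraic extensions without new constants, so it embeds in $\U$ over $K$.
Hence $f\in L_d$. If the expression uses only field operations and integrals,
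the same argument gives $f\in I_d$.

\subsection{Effective algebra}
Here $C$ is as in Section~\ref{sec:alg}. The following operations are standard;
see, for example, \cite[Ch.~19]{FJ} and \cite{Hess}.

\begin{fact}\label{fct:effective}
In an explicitly given finitely generated extension of $C$, one can factor
polynomials, compute minimal polynomials over finitely generated subfields and
the relative algebraic closures of such subfields, and find all $C$-linear and
all $\Z$-linear relations among finitely many vectors. For a function field in
one variable over such a field, one can compute divisors, Puiseux expansions
and Riemann--Roch spaces.
\end{fact}

\begin{fact}\label{fct:units}
Let $E$ be a function field in one variable over a finitely generated extension
$B$ of $C$, with $B$ closed in $E$, and let $S$ be a finite set of places. One
can compute generators of the group of $S$-units modulo $B^\times$.
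\end{fact}

This amounts to finding the lattice of relations among finitely many points of
a Jacobian, defined over a finitely generated extension of $\QQ$. Compoint and
Singer \cite{CS} use the same computation in differential Galois theory. Over a
number field, the lattice is computed from Masser's effective bound for its
generators \cite{Masser}. In general, one enumerates relations using
Riemann--Roch spaces, and at the same time computes the lattices of
specialisations to number fields. Each of the latter contains the required
lattice, and by N\'eron's specialisation theorem \cite[Ch.~9]{Lang} one of them
equals it. So the two searches eventually meet.

\end{document}
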